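\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathcal F}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bn}{\mathbf n}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\medskip\noindent{\it Proof:}\ }
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\sc #1}\medskip}
\begin{document}

\centerline{\bf FINITE REPRESENTABILITY OF $c_0$ IN MIXED TSIRELSON SPACES}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $X=T[(\F_n,\theta_n)_{n=1}^\infty]$ be a regular mixed Tsirelson space and let $\theta=\lim\theta_n^{1/n}$. We prove that $c_0$ is finitely disjointly representable in every block subspace of $X$ if and only if $\theta_n/\theta^n\to0$. In all other cases $X$ is saturated with subspaces of finite cotype. Next, we show that $X$ is isomorphic to its modified version $X_M$ if and only if $\theta_N=\theta^N$ for some $N$. When $\theta_n/\theta^n$ converges, $X$ and $X_M$ are totally incomparable exactly when the limit is $0$. Finally, an example shows that convergence cannot be dropped from the last statement.
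\end{abstract}

\sect{Introduction}

Let $(\F_n)$ be the Schreier families of finite order ([1]). Finite sets $E_1,\dots,E_p$ are $\F_n$-{\it allowable} if they are disjoint and $\{\min E_i\}_i\in\F_n$. They are $\F_n$-{\it admissible} if they are also successive. The mixed Tsirelson space $X=T[(\F_n,\theta_n)_{n=1}^\infty]$ of Argyros and Deliyanni ([3]) is the completion of $c_{00}$ under the norm satisfying
$$\|x\|=\max\Big\{\|x\|_\infty,\ \sup_n\theta_n\sup\big\{\textstyle\sum_i\|E_ix\|:(E_i)\text{ is }\F_n\text{-admissible}\big\}\Big\}.$$
Using allowable families gives the modified space $X_M$. Using them only for $n\le s$ gives the boundedly modified space $X_{M(s)}$.

Throughout, $(\theta_n)$ is {\it regular}: it lies in $(0,1)$, is nonincreasing, tends to $0$, and $\theta_{m+n}\ge\theta_m\theta_n$. Every mixed Tsirelson space built on a subsequence of $(\F_n)$, and its modified version, can be written in this form ([2], [8]). We put
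$$\theta=\lim_n\theta_n^{1/n}=\sup_n\theta_n^{1/n},\qquad \vp_n=\theta_n/\theta^n\in(0,1],\qquad d=\limsup_n\vp_n .$$

Argyros, Deliyanni, Kutzarova and Manoussakis ([4], Theorem 1.6 and Corollary 1.26) proved that if $\theta=1$, then $c_0$ is finitely disjointly representable in every block subspace of $X$. They deduced that $X$ and $X_M$ are then totally incomparable. At the other extreme, Tsirelson's space $T_\theta=T[\F_1,\theta]$ is isomorphic to its modified version ([6], [5]; see [11], [7] for higher orders). The closest later work is that of Leung and Tang ([9]). They showed that the norms of $X$, $X_M$ and $T_\theta$ are equivalent if $\vp_N=1$ for some $N$, and that $X$ and $X_M$ are not isomorphic for a large class of other sequences. Under a condition weaker than $\theta=1$ they also found disjoint $\ell_\infty^n$'s in the span of each subsequence of the basis. The condition $d=0$ appears in the work of Androulakis and Odell ([2]), who showed that it makes $X$ arbitrarily distortable.

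In the present paper we find the exact range of the theorem of [4] and settle the isomorphism problem. Note that $\theta=1$ implies $d=0$.

\head{Theorem A.}{\it $c_0$ is finitely disjointly representable in every block subspace of $X$ if and only if $d=0$. If $d>0$, every block subspace of $X$ contains a block sequence equivalent to a block sequence of $T_M[(\F_n,d\theta^n)_{n=1}^\infty]$, a space of finite cotype.}

\head{Theorem B.}{\it The following are equivalent: {\rm(i)} $\theta_N=\theta^N$ for some $N$; {\rm(ii)} $X$ is isomorphic to $X_M$; {\rm(iii)} $X$ embeds into $X_M$ or into some $X_{M(s)}$; {\rm(iv)} $X$ has finite cotype.}

\head{Theorem C.}{\it If $d=0$, then $X$ is totally incomparable with $X_M$ and with every $X_{M(s)}$. If $\inf\vp_n>0$ or $d=1$, then the norms of all these spaces are equivalent on some block subspace. In the remaining range, $\liminf\vp_n=0<d<1$, the spaces $X$ and $X_M$ may or may not be totally incomparable.}

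\medskip

Thus $d=0$ characterizes total incomparability whenever $(\vp_n)$ converges, but not in general. We do not have a criterion in the remaining range. Our two examples have the same $\theta$, $\liminf\vp_n$ and $d$, so these numbers cannot provide one. For $d=1$, Theorem A says that $X$ is saturated with subspaces of $T_\theta$. This should be compared with [13], Proposition 3.9, and with the results of [12], Section 2, for the families $\{A:\#A\le n\}$.

In Section 1 we treat the case $d=0$ and prove Theorem B. Section 2 deals with $d>0$, and Section 3 contains the examples.

The strategy is as follows. We regard a norming functional as a functional of $T_\theta$ which pays a factor $\vp_n$ for each step of length $n$. We test it on nested averages, as in [4], built on a version of the averaging trees of [2]. Along most branches of such a tree the functional follows a single sequence of steps, so norm estimates reduce to inequalities for products of the $\vp_n$. When $d>0$, we rearrange a functional with disjoint pieces into one with successive pieces, in the spirit of [6] and [5]. The new point there is to control the factors $\vp_n$ during the rearrangement.

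\sect{1. Finite representability of $c_0$.}

\noindent{\bf A. Preliminaries.}

\medskip

The families $\F_n$ are hereditary and spreading, $\F_n\subset\F_{n+1}$, and $\F_m[\F_n]=\F_{m+n}$. By [4], Lemma 1.2, a union of disjoint members of $\F_n$ whose minima form a set in $\F_m$ belongs to $\F_{m+n}$. All our norms are 1-unconditional, so in estimates we take vectors and functionals to be nonnegative. Let $K\subset K_M$ be the nonnegative parts of the usual norming sets of $X$ and $X_M$. We set $\theta_0=\vp_0=1$.

The spaces $X_M$ and $X_{M(s)}$ have finite cotype. Indeed, among $2n$ disjoint unit vectors at least $n$ are supported in $[n,\infty)$, so their sum has norm at least $\theta_1n$. A Banach lattice which does not contain disjoint $\ell_\infty^n$'s uniformly has finite cotype ([10], Section 1.f).

\head{Notation.}For $s\ge0$ and $S\ge0$ let
$$|x|_s=\sup\big\{\textstyle\sum_i\|E_ix\|:(E_i)\text{ is }\F_s\text{-admissible}\big\},\qquad \|x\|_{(S)}=\displaystyle\max_{0\le s\le S}\theta^s|x|_s .$$
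Then $|x|_0=\|x\|$, and
\begin{equation}\label{basic}
\theta_n|x|_{s+n}\le|x|_s,\qquad \Big|\sum_ix_i\Big|_{n+s}\ge\sum_i|x_i|_s\quad\text{if $(x_i)$ is $\F_n$-admissible.}
\end{equation}
We write $[x]_s$ for the analogue of $|x|_s$ defined with allowable families and the norm of $X_M$. It satisfies (\ref{basic}) with ``allowable'' in place of ``admissible''. In a rooted tree, $|u|$ denotes the depth of the node $u$, the root having depth $0$.

\head{1.1 Definition.}A {\it full analysis} of $f\in K_M$ is a finite rooted tree, whose nodes $u$ carry nonempty sets $E_u$, with the following properties.

(a) The root carries $\supp f$ and the leaves carry singletons. The children of $u$ partition $E_u$ into at most $\min E_u$ sets. If $f\in K$, we require these sets to be successive.

(b) Some nodes, including the root and the leaves, are {\it marked}. For each marked non-leaf $u$ there is $n\ge1$ such that every branch through $u$ meets its next marked node exactly $n$ levels below $u$. We say that a {\it step of length $n$} starts at $u$.

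(c) $f(e_k)$ is the product of the numbers $\theta_n$ over the steps of the branch ending at $\{k\}$. The depth of this leaf is called the {\it depth of the coordinate} $k$.

\medskip

Every $f$ has a full analysis: split each $\F_n$-family in the construction of $f$ into $n$ levels of $\F_1$-families (compare [9], Section 3). If we restrict $f$ to a set and discard the empty nodes, we again have a full analysis. Pairwise incomparable nodes lying at most $j$ levels below a given node are $\F_j$-allowable.

For a non-leaf $u$, consider the steps starting at $u$ or at its ancestors. Let $n_1,\dots,n_j$ be their lengths, and put
$$\ell(u)=n_1+\dots+n_j>|u|,\qquad \Phi(u)=\vp_{n_1}\cdots\vp_{n_j}.$$
By regularity, a coordinate $k$ of depth $D$ satisfies $f(e_k)\le\theta_D$, and
\begin{equation}\label{phi}
\Phi(u)\le\vp_{\ell(u)},\qquad \Phi(u')\le\Phi(u)\,\vp_{\ell(u')-\ell(u)}\quad\text{for a non-leaf $u'$ below $u$.}
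\end{equation}
Considering the marked nodes of depth $\ell(u)$ below $u$, we see that for $f\in K$,
\begin{equation}\label{node}
f(E_ux)\le\theta^{\ell(u)}\Phi(u)\,|x|_{\ell(u)-|u|}.
\end{equation}

\noindent{\bf B. Averaging trees.}

\head{1.2 Definition.}An {\it $(m,\eps)$-tree} is a finite ordered rooted tree with all leaves at depth $m$. Its nodes $t$ carry nonzero vectors $z_t\in c_{00}$ and integers $L_t\ge1/\eps$ such that:

(a) $\min\supp z_t\ge4L_t^2$, and each non-leaf $t$ has $2L_t^2$ children.

(b) If $t'$ precedes $t$ in the lexicographic (depth-first) order, then $\max\supp z_{t'}\le L_t$ and $\theta_{L_t}\|z_{t'}\|_{\ell_1}\le\eps$.

\medskip

Such trees are built in the lexicographic order. Each $z_t$ is chosen after $L_t$, and may be any vector supported far enough out. The subtree below $t$ is an $(m-|t|,\eps)$-tree.

Let $\mu(t)$ be the probability of reaching $t$ from the root when children are chosen uniformly. Let $\mu_t(t')=\mu(t')/\mu(t)$ for $t'\succeq t$. Let $I_t$ be the smallest interval containing the supports of all $z_{t'}$ with $t'\succeq t$. The letter $\omega$ will denote leaves. We put
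$$\bar z_t=\sum_{\omega\succeq t}\mu_t(\omega)z_\omega,\qquad \gamma_s(t)=\sum_{t'\succeq t,\ |t'|=|t|+s}\mu_t(t')\|\bar z_{t'}\|,\qquad v_k=\theta^{-k}\sum_{|t|=k}\mu(t)z_t .$$
The vector $\bar z=\theta^mv_m$ attached to the root is the {\it average} of the tree. The intervals $I_{t'}$ lying $j$ levels below a node are $\F_j$-admissible. So, if the $z_t$ are normalized, then $\|\bar z_t\|\ge\theta_{m-|t|}$ and $\|v_k\|\ge\vp_k$.

\head{1.3 Lemma.}{\it {\rm(a)} If $1\le j\le m$ and $G\in\F_{j-1}$, then the nodes $t$ of depth $j$ with $I_t\cap G\ne\emptyset$ have total mass at most $\eps$.

{\rm(b)} If $|t|+s<m$, then $\gamma_s(t)\le|\bar z_t|_s\le\gamma_{s+1}(t)+\eps\theta_s^{-1}\max_\omega\|z_\omega\|$.}

\pf (a) We show by induction on $j$, for all trees at once, that the mass is at most $1/L^2$, where $L$ is the integer at the root. This is clear for $j=1$. For $j>1$, discard the points of $G$ outside the intervals of the children of the root. Let $t_0$ be the first child whose interval meets $G$. Then $G$ is a union of at most $\max I_{t_0}$ members of $\F_{j-2}$. For a later child $t$ we have $\max I_{t_0}\le L_t$. So the conditional mass below $t$ is at most $L_t/L_t^2\le1/(2L^2)$. The child $t_0$ has mass $1/(2L^2)$, and (a) follows.

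(b) The first inequality follows from admissibility. For the second, let $(E_i)$ be $\F_s$-admissible and let $G=\{\min E_i\}_i$. An interval $I_{t'}$ which misses $G$ meets at most one $E_i$. By (a), the nodes $t'$ lying $s+1$ levels below $t$ whose intervals meet $G$ have conditional mass at most $\eps$. For them we use $|\bar z_{t'}|_s\le\|\bar z_{t'}\|/\theta_s$. $\Box$

\medskip

Let $\bn=(n_1,n_2,\dots)$ be a sequence of positive integers and let $k\ge1$. Let $j$ be least with $n_1+\dots+n_j\ge k$. We put $\ell_\bn(k)=n_1+\dots+n_j$ and $\Phi_\bn(k)=\vp_{n_1}\cdots\vp_{n_j}$.

\head{1.4 Proposition.}{\it Consider an $(m,\eps)$-tree with $\|z_t\|_{(L_t)}\le C$ for all $t$. Let $b_1,\dots,b_m\ge0$ and $\eta=(mC+1)\eps\sum_kb_k\theta^{-k}$. Then
$$\Big\|\sum_{k=1}^mb_kv_k\Big\|\le\frac C\theta\,\sup_\bn\sum_kb_k\Phi_\bn(k)+\eta.\leqno{\rm(a)}$$
If the $z_t$ are vectors of the basis, we may take $C=1$, and
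$$\Big\|\sum_{k=1}^mb_kv_k\Big\|\le\sup_\bn\sum_kb_k\theta^{\ell_\bn(k)-k}\Phi_\bn(k)+\eta.\leqno{\rm(b)}$$}

\pf Take $f\in K$ supported in $\bigcup_t\supp z_t$, with a full analysis. Whenever $t$ immediately follows $t'$ in the lexicographic order, delete from $f$ the coordinates in $\supp z_{t'}$ of depth greater than $L_t$. This changes each $f(z_{t'})$ by at most $\eps$. After the deletion,
\begin{equation}\label{pruned}
\ell(u)\le L_t\quad\text{for every non-leaf $u$ with }\min E_u<\min I_t,
\end{equation}
because $\ell(u)$ is at most the depth of the coordinate $\min E_u$.

Let $G_k\in\F_{k-1}$ be the set of the numbers $\min E_u$, where $u$ has depth $k-1$ or is a leaf of smaller depth. Write $\omega_k$ for the node of depth $k$ on the branch ending at $\omega$. Then
$$f\Big(\sum_kb_kv_k\Big)=\sum_\omega\mu(\omega)\sum_kb_k\theta^{-k}f(z_{\omega_k}).$$
By Lemma 1.3(a), outside a set of leaves of mass at most $m\eps$ we have $I_{\omega_k}\cap G_k=\emptyset$ for all $k$. The exceptional leaves and the deletion together cost at most $\eta$.

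Fix a non-exceptional $\omega$. If $\supp f\cap I_{\omega_k}$ is nonempty, then it lies in a single set $E_{u_k}$, where $|u_k|=k-1$ and $\min E_{u_k}<\min I_{\omega_k}$. In particular $u_k$ is not a leaf. The intervals $I_{\omega_k}$ decrease, so the nodes $u_k$ lie on one branch. Let $\bn$ list the lengths of the steps of this branch, continued arbitrarily. Then $\ell(u_k)=\ell_\bn(k)$ and $\Phi(u_k)=\Phi_\bn(k)$. By (\ref{node}) and (\ref{pruned}),
$$f(z_{\omega_k})\le C\theta^{k-1}\Phi_\bn(k).$$
For a basis vector, (\ref{node}) gives $f(z_{\omega_k})\le\theta^{\ell_\bn(k)}\Phi_\bn(k)$. Both estimates follow. $\Box$

\medskip

The next Lemma is a variant of a result of [2]. We include a short proof.

\head{1.5 Lemma.}{\it For every $S$, every block subspace $Y$ of $X$ contains a finitely supported $z$ with $\|z\|=1$ and $\|z\|_{(S)}\le3/\theta$.}

\pf Suppose not. Take an $(m,\eps)$-tree of normalized vectors of $Y$, with $\eps\le\theta_m\theta_S$. If $|t|<m-S$, there is $s\le S$ with $|\bar z_t|_s>3\theta^{-s-1}\|\bar z_t\|$. By Lemma 1.3(b), $|\bar z_t|_s\le\gamma_{s+1}(t)+\|\bar z_t\|$. Hence
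$$\|\bar z_t\|\le\tfrac12\theta^{s+1}\gamma_{s+1}(t)\le\lambda^{s+1}\gamma_{s+1}(t),\qquad\text{where }\lambda=2^{-1/(S+1)}\theta .$$
By downward induction on $|t|$ we get $\|\bar z_t\|\le\lambda^{m-|t|-S}$ for all $t$; this is trivial when $|t|\ge m-S$. At the root it gives $\theta_m\le\lambda^{m-S}$, which is false for large $m$. $\Box$

\medskip

\noindent{\bf C. The case $d=0$.}

\head{1.6 Theorem.}{\it Suppose that $\theta_n/\theta^n\to0$. For every $n$ and $\delta>0$, every block subspace $Y$ of $X$ contains $n$ disjointly supported vectors which are $(1+\delta)$-equivalent to the basis of $\ell_\infty^n$.}

\pf We first note that for every $D\ge1$ there are arbitrarily large $k$ such that $\vp_j\le2\vp_k$ for all $j\ge k-D$. Otherwise, from each $k\ge k_0$ we could pass to some $j\ge k-D$ with $\vp_j>2\vp_k$. Starting at $k_0+pD$ we could do this $p$ times. This gives $\vp_{k_0+pD}\le2^{-p}$ for all $p$, contrary to $\vp_k^{1/k}\to1$.

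We can therefore choose $1=D_0<k_1\le D_1<k_2\le\dots<k_n\le D_n$ such that
$$\vp_{k_i}\le\frac1n,\qquad \vp_j\le2\vp_{k_i}\ \text{ for }j\ge k_i-D_{i-1},\qquad \vp_j<\frac{\vp_{k_i}}n\ \text{ for }j>D_i .$$
Fix $\bn$ and put $T_i=\Phi_\bn(k_i)/\vp_{k_i}$. By regularity, $T_i\le\vp_{\ell_\bn(k_i)}/\vp_{k_i}\le2$. Let $i$ be the first index with $T_i\ge1/n$, if there is one. Then $\ell_\bn(k_i)\le D_i$. So for $h>i$ we have $\ell_\bn(k_h)-\ell_\bn(k_i)\ge k_h-D_{h-1}$, and
$$\Phi_\bn(k_h)\le\Phi_\bn(k_i)\cdot2\vp_{k_h}\le4\vp_{k_i}\vp_{k_h}.$$
Thus $T_h\le4/n$. It follows that $\sum_iT_i\le6$ for every $\bn$.

By Lemma 1.5 there is a $(k_n,\eps)$-tree of normalized vectors of $Y$ with $\|z_t\|_{(L_t)}\le3/\theta$. The vectors $v_{k_i}/\vp_{k_i}$ are combinations of disjoint sets of the blocks $z_t$, and have norm at least $1$. For small $\eps$, Proposition 1.4(a) shows that their sum has norm at most $18\theta^{-2}+1$. This bound does not depend on $n$. As in [4], James' blocking argument improves the constant to $1+\delta$. $\Box$

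\medskip

Consequently, when $d=0$ no infinite dimensional subspace of $X$ has finite cotype. This proves the first assertion of Theorem C.

\medskip

\noindent{\bf D. The isomorphism problem.}

\head{1.7 Theorem.}{\it If $\vp_n<1$ for all $n$, then $c_0$ is finitely disjointly representable in $X$.}

\pf By Theorem 1.6 we may assume that $d>0$, and hence that $\theta<1$. Fix $n$. We use trees of basis vectors, with $m$ large and then $\eps$ small. Write $\bn=(n_j)$ as consecutive intervals of integers of lengths $n_1,n_2,\dots$, the first beginning at $1$. For a finite set $A$, the $j$-th interval contributes at most
$$\vp_{n_1}\cdots\vp_{n_j}/(1-\theta)$$
to $\sum_{k\in A}\theta^{\ell_\bn(k)-k}\Phi_\bn(k)$. It contributes nothing if it misses $A$.

{\it Case 1: $d<1$.} Then $\rho=\sup_{k\ge1}\vp_k<1$. Let $A$ consist of $n$ integers $k\ge1$ with $\vp_k\ge d/2$. The vectors $v_k$, $k\in A$, are disjoint and have norm at least $d/2$. By Proposition 1.4(b), their sum has norm at most $1+(1-\theta)^{-1}(1-\rho)^{-1}$.

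{\it Case 2: $d=1$.} Choose $1\le s_1<\dots<s_n$ with $\vp_{s_i}\ge1/2$, and let $\rho=\max_{1\le k\le s_n}\vp_k<1$. Choose an integer $L\ge1/(1-\rho)$, and then $N>s_n$ with $\vp_N^L\ge1/2$. The vectors
$$w_i=\frac1L\sum_{j=0}^{L-1}v_{s_i+jN},\qquad i=1,\dots,n,$$
are disjoint. Fix $i$, and let $z_t^*$ be the coordinate functional of $z_t$. For $|t|=s_i+jN$ define $g_t=0$ if $j=L-1$, and otherwise
$$g_t=\theta_N\sum_{t'\succ t,\ |t'|=|t|+N}(z_{t'}^*+g_{t'}).$$
Let $g=\theta_{s_i}\sum_{|t|=s_i}(z_t^*+g_t)$. Each node $t$ has at most $\frac12\min I_t$ children, so these families are admissible and $g\in K$. Since $g(v_{s_i+jN})=\vp_{s_i}\vp_N^j$, we get $\|w_i\|\ge1/4$.

The set $A=\{s_i+jN:1\le i\le n,\ 0\le j<L\}$ is covered by $L$ intervals of length $s_n$. So it meets at most $2L$ intervals of $\bn$ of length greater than $s_n$. The $p$-th interval of $\bn$ of length at most $s_n$ contributes at most $\rho^p/(1-\theta)$. By Proposition 1.4(b),
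$$\Big\|\sum_iw_i\Big\|\le1+\frac{2L+(1-\rho)^{-1}}{L(1-\theta)}\le1+\frac3{1-\theta}.$$

In both cases the bounds are independent of $n$. $\Box$

\head{Proof of Theorem B.}If (i) holds, then the norms of $X$ and $X_M$ are equivalent by [9], Section 3. The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear. Theorem 1.7 gives (iv)$\Rightarrow$(i). $\Box$

\sect{2. The case $d>0$.}

In this section $d>0$, so $\theta<1$ and $\sum_n\vp_n=\infty$. We compare $X$ with the spaces $X'$, $X'_M$ given by a second regular sequence $(\theta'_n)$ {\it with the same $\theta$ and the same $d$}. Primes refer to this sequence.

\head{2.1 Theorem.}{\it Suppose that one of the following holds:
$${\rm(P1)}\quad\inf_n\vp'_n>0;\qquad\qquad{\rm(P2)}\quad\theta'_m\theta'_n\le d\,\theta'_{m+n}\ \text{ for all }m,n\ge1.$$
Then every block subspace $Y$ of $X$ contains a block sequence $(y_i)$ equivalent to a block sequence $(x_i)$ of $X'_M$. The norms of $X'$ and $X'_M$ are equivalent on the span of $(x_i)$.}

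\medskip

Taking $\theta'_n=d\theta^n$ and using Theorem 1.6, we obtain Theorem A. Condition (P2) is automatic when $d=1$. So, taking $\theta'_n=\theta_n$, we obtain the second assertion of Theorem C, because the norm of $X_{M(s)}$ lies between those of $X$ and $X_M$.

The proof needs two Lemmas. For monotone $(\vp_n)$, vectors related to those of the first Lemma are used in [12] and [8]. In general a single average need not suffice, and we add up averages of many different heights.

\head{2.2 Lemma.}{\it For every $S$, every block subspace $Y$ of $X$ contains a finitely supported $y$ with}
$$\theta_1/4\le\theta^s|y|_s\le4/\theta\qquad(0\le s\le S).$$

\pf For normalized $y$, the point $(|y|_s)_{s\le S}$ lies in $[1,1/\theta_S]^{S+1}$. Divide this cube into finitely many cells, on each of which every coordinate varies by a factor at most $2$. After passing to a tail of $Y$, each cell which is attained is attained arbitrarily far out. So every finitely supported $w\in Y$ has {\it copies} $\tilde w\in Y$, supported arbitrarily far out, with $\frac12|w|_s\le|\tilde w|_s\le2|w|_s$ for $s\le S$.

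Let $C=3\theta^{-2}+1$, and choose $m$ with $\sum_{l=0}^m\vp_l\ge2(S+1)C$. Take an $(m,\eps)$-tree of normalized vectors of $Y$ with $\|z_t\|_{(L_t)}\le3/\theta$. Put
$$G(l)=\theta^{-l}\sum_{|t|=m-l}\mu(t)\|\bar z_t\|,\qquad H=\sum_{l=0}^mG(l).$$
For small $\eps$, Proposition 1.4(a) applied to subtrees gives $\vp_l\le G(l)\le C$. Lemma 1.3(b) gives $\gamma_s(t)\le|\bar z_t|_s\le2\gamma_{s+1}(t)$ for $s\le S$ and $|t|<m-S$.

For the nodes with $|t|<m-S$, choose successive copies $\tilde z_t$ of $\bar z_t$, so far out that they form an $\F_1$-admissible family. Let
$$y=\frac1H\sum_{|t|<m-S}\mu(t)\theta^{|t|-m}\tilde z_t .$$
By (\ref{basic}), $|y|_s$ lies between $\theta_1$ times and $1$ times the sum of the $|\cdot|_s$-norms of the summands. Also,
$$\sum_{|t|=m-l}\mu(t)\theta^{s-l}\gamma_s(t)=G(l-s).$$
Therefore
$$\frac{\theta_1}{2H}\sum_{l=S+1}^mG(l-s)\le\theta^s|y|_s\le\frac4{\theta H}\sum_{l=S+1}^mG(l-s-1).$$
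Both sums lie between $H-(S+1)C\ge H/2$ and $H$. $\Box$

\head{Notation.}Let $(x_i)$ and $(y_i)$ be block sequences and let $c>0$. Let $W_0=1$, and let $N_i,W_i$ be integers with $2W_{i-1}\le N_i\le W_i$. Assume that for all $i\ge1$:

(a) $x_i$ and $y_i$ are supported in $[3W_{i-1}^2,W_i]$.

(b) $\vp_{N_i}\ge(1-2^{-i})d$, and $\vp'_n\le(1+2^{-i})d$ for $n\ge N_i/2$.

(c) In the space $X$, $\theta^s|y_i|_s\ge c$ for $0\le s\le N_i$.

\noindent Let $f\in K'_M$ be supported in $\bigcup_i\supp x_i$. Assume that it has a full analysis in which the coordinates in $\supp x_i$ have depth at most $W_i$.

A node $u$ is {\it born at $i$} if $\min E_u\in\supp x_i$. It is {\it active at $i$} if it is born before $i$ and has a child born at $i$. Let $F$ be the set of birth times other than that of the root. For $i\in F$, let $r(i)\ge1$ be the least depth of a node born at $i$.

For $i\in F$, every coordinate in $\supp f\cap\supp x_i$ lies below a node active at $i$. Every non-leaf $u$ born before $i$ satisfies $\ell(u)\le W_{i-1}$. Hence
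\begin{equation}\label{active}
r(i)\le|u|+1\le\ell(u)\le W_{i-1}\qquad\text{for $u$ active at $i$.}
\end{equation}
At each depth, at most $W_{i-1}$ nodes are born before $i$, since their minima are distinct. Each of them has at most $W_{i-1}$ children.

\head{2.3 Lemma.}{\it Suppose that $F\ne\emptyset$. There are $g\in K$ and integers $q(i)\ge0$ such that, for every $i\in F$,
$$g(y_i)\ge\frac c4\,d^{\,q(i)+1}\theta^{r(i)}.$$
Moreover, if $u$ is active at $i$, then $\Phi'(u)\le3d^{\,q(i)}$, and at least $q(i)+1$ steps start at $u$ or at its ancestors.}

\pf By an interval of $F$ we mean a nonempty set of consecutive elements of $F$. Let $I$ be an interval of $F$ on which $r>h$. No node of depth $h$ is born at a time in $I$. So each $i\in I$ with $r(i)=h+1$ is the birth time of a child of a node of depth $h$ born before $\min I$. There are therefore at most $W_{\min I-1}^2$ such $i$. Split $I$ into these singletons and the maximal intervals on which $r>h+1$. There are at most
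$$2W_{\min I-1}^2+1\le\min\supp y_{\min I}$$
pieces. Thus, on passing to the supports of the $y_i$, {\it this splitting is $\F_1$-admissible}.

For an interval $I$ of $F$ on which $r>D$, we define $g_{I,D}\in K$ recursively. It will be supported in $\bigcup_{i\in I}\supp y_i$. Let $N=N_{\min I}$. For $i\in I$ with $r(i)\le D+N$, put $s=D+N-r(i)$, so that $s\le N_i$. By (c), there is a sum $h_i$ of an $\F_s$-admissible family in $K$, supported in $\supp y_i$, with $h_i(y_i)\ge c\theta^{-s}$. Set
$$g_{I,D}=\theta_N\Big(\sum_{i\in I,\ r(i)\le D+N}h_i+\sum_Jg_{J,D+N}\Big),$$
where $J$ runs over the maximal intervals in $I$ on which $r>D+N$. By (\ref{active}), $r(\min I)<N$. Hence $\min J>\min I$, and the recursion terminates. Apply the above splitting for $h=D,\dots,D+N-1$. The singleton $\{i\}$ appears after $r(i)-D$ splittings, and the intervals $J$ appear after $N$ splittings. So the family defining $g_{I,D}$ is $\F_N$-admissible, and $g_{I,D}\in K$.

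Let $g=g_{F,0}$ and fix $i\in F$. Let $(I_0,D_0)=(F,0),\dots,(I_q,D_q)$ be the pairs in the recursion with $i\in I_j$, and set $q(i)=q$. The numbers $m_j=\min I_j$ are strictly increasing, and $D_{j+1}=D_j+N_{m_j}$. By (b),
$$g(y_i)\ge c\,\theta^{r(i)}\prod_{j=0}^q\vp_{N_{m_j}}\ge\frac c4\,d^{\,q+1}\theta^{r(i)}.$$

Now let $u$ be active at $i$. Consider the path from the root to a child of $u$ born at $i$. Let $u_j$ be the last node on this path born before $m_j$. Then $\ell(u_j)\le W_{m_j-1}\le N_{m_j}/2$. The next node on the path is born at a time between $m_j$ and $i$, hence at a time in $I_j$. Its depth therefore exceeds $D_j$, and so $\ell(u_j)>D_j$. It follows that
$$\ell(u_{j+1})-\ell(u_j)>D_{j+1}-N_{m_j}/2\ge N_{m_j}/2\qquad(0\le j<q).$$
In particular $u_0,\dots,u_q$ belong to different steps. By (\ref{phi}) and (b),
$$\Phi'(u)\le\Phi'(u_q)\le\prod_{j<q}(1+2^{-m_j})d\le3d^{\,q}.\quad\Box$$

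\head{Proof of Theorem 2.1.}We choose the sequences so that Lemma 2.3 applies in both directions. Suppose that $W_{i-1}$ is given. Choose $N_i\ge2W_{i-1}$ satisfying (b). Choose $N'_i\ge2W_{i-1}$ satisfying (b) with $\vp$ and $\vp'$ interchanged. Let $S=\max(N_i,N'_i)$. Take $y_i\in Y$ from Lemma 2.2 for this $S$, supported beyond $3W_{i-1}^2$.

Choose $L$ with $H=\sum_{l=1}^L\vp'_l\ge2S$, and then $\eps$ with $W_{i-1}^2L\theta^{-L}\eps\le2^{-i}$. Let $x^{(1)}<\dots<x^{(L)}$ be supported beyond $\max(L,3W_{i-1}^2)$, where $x^{(l)}$ is the average of an $(l,\eps)$-tree of basis vectors. Put
$$x_i=\frac1H\sum_{l=1}^L\theta^{-l}x^{(l)} .$$
Finally choose $W_i\ge S$, beyond both supports, so that $\theta'_{W_i}\|x_i\|_{\ell_1}\le2^{-i}$ and $\theta_{W_i}\|y_i\|_{\ell_1}\le2^{-i}$.

In the space $X'$ we have $|x^{(l)}|_s\ge\theta'_{l-s}$ for $s\le l$. So (\ref{basic}) gives, for $s\le S$,
$$\theta^s|x_i|_s\ge\frac{\theta'_1}H\sum_{l=1}^{L-s}\vp'_l\ge\frac{\theta'_1}2 .$$
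For any functional in $K'_M$, the coordinates of depth less than $l$ form a set in $\F_{l-1}$. By Lemma 1.3(a), $\|x^{(l)}\|_{X'_M}\le\theta'_l+\eps$. Hence $\|x_i\|_{X'_M}\le2$.

Let $(\alpha_i)$ be a finitely supported nonnegative sequence. Below, $C$ denotes constants independent of $(\alpha_i)$.

\medskip

{\it Step 1: $\|\sum\alpha_ix_i\|_{X'_M}\le C\|\sum\alpha_iy_i\|_X$.} Let $f\in K'_M$ be supported in $\bigcup_i\supp x_i$. For each $i$, delete its coordinates in $\supp x_i$ of depth greater than $W_i$. This costs at most $\max\alpha_i$. The first block met by $f$ contributes at most $2\max\alpha_i$. Take $g$ and $q(i)$ from Lemma 2.3. Fix $i\in F$, and write $q=q(i)$ and $r=r(i)$.

Let $k\in\supp f\cap\supp x_i$ have depth $D$, and let $u$ be a node above it which is active at $i$. Under (P1),
$$f(e_k)\le\theta^D\Phi'(u)\le\frac{3d^{\,q}\theta'_D}{\inf_n\vp'_n}.$$
Under (P2) we have $f(e_k)\le d^{\,q}\theta'_D$, because the branch has at least $q+1$ steps. In both cases $f(e_k)\le Cd^{\,q}\theta'_D$.

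Every coordinate of $x^{(l)}$ of depth less than $r-1+l$ lies at most $l-1$ levels below an active node. There are at most $W_{i-1}^2$ active nodes. So these coordinates are covered by $W_{i-1}^2$ sets in $\F_{l-1}$, and their coefficients in $x^{(l)}$ add up to at most $W_{i-1}^2\eps$. Therefore
$$f(x_i)\le Cd^{\,q}\theta^{r-1}\frac1H\sum_{l=1}^L\vp'_{l+r-1}+2^{-i}\le2Cd^{\,q}\theta^{r-1}+2^{-i},$$
since $r\le W_{i-1}\le H$. By Lemma 2.3, $f(x_i)\le Cg(y_i)+2^{-i}$. Multiply by $\alpha_i$ and sum over $i\in F$. As $\max\alpha_i\le C\|\sum\alpha_iy_i\|_X$, Step 1 follows.

\medskip

{\it Step 2: $\|\sum\alpha_iy_i\|_X\le C\|\sum\alpha_ix_i\|_{X'}$.} Let $f\in K$ be supported in $\bigcup_i\supp y_i$. Delete coordinates and treat the first block as in Step 1. Apply Lemma 2.3 with the roles of the two sequences interchanged, obtaining $g\in K'$. The children of each node are now successive, so the nodes active at $i$ have distinct depths. By (\ref{node}), (\ref{active}) and the upper estimate of Lemma 2.2,
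$$f(y_i)\le\sum_{u\text{ active at }i}\frac4\theta\,\theta^{|u|}\Phi(u)\le\frac{12\,d^{\,q(i)}\theta^{r(i)-2}}{1-\theta}\le Cg(x_i).$$
Step 2 follows by summation.

\medskip

Since $\|\cdot\|_{X'}\le\|\cdot\|_{X'_M}$, the two steps prove the Theorem. $\Box$

\sect{3. Two examples.}

We complete the proof of Theorem C. Both examples have $\theta=1/2$, $d=1/16$ and $\liminf\vp_n=0$.

\head{3.1 Example.}Let $n_k=2^{k^2}$ and
$$\theta_n=\frac1{16}\max\Big\{\prod_j\frac{k_j}{k_j+1}\,2^{-n_{k_j}}:\ \sum_jn_{k_j}\ge n\Big\}.$$
This sequence is regular, has $\theta=1/2$ and $d=1/16$, and satisfies (P2). For $n=n_{k+1}/2$, either some $k_j$ exceeds $k$ or there are at least $4^k$ factors. So $\vp_n\le\max\{2^{-n},(k/(k+1))^{4^k}\}$, and $\liminf\vp_n=0$. By Theorem 2.1, $X$ and $X_M$ are not totally incomparable.

\head{3.2 Theorem.}{\it The space $X=T[(\F_{2^k-4},2^{-2^k})_{k\ge3}]$ and its modified version are totally incomparable.}

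\medskip

Write $b_k=2^k$ and $a_k=2^k-4$. For finite $\Gamma\subset\{3,4,\dots\}$ let $b_\Gamma=\sum_{k\in\Gamma}b_k$ and $a_\Gamma=\sum_{k\in\Gamma}a_k$. The regular sequence defining $X$ and $X_M$ is
$$\theta_n=\max\Big\{2^{-\sum_jb_{k_j}}:\sum_ja_{k_j}\ge n\Big\}.$$
We have $\theta_n\le2^{-n-4}$, with equality when $n=a_k$. Thus $\theta=1/2$ and $d=\sup_{n\ge1}\vp_n=1/16$. Once the Theorem is proved, Theorem 2.1 shows that $\liminf\vp_n=0$.

Every $f\in K_M$ has a full analysis in which all steps have lengths $a_k$. We use only such analyses. The idea is that in $X_M$ short steps can be moved to the top of a functional. They can then be used to cross several layers of averaging, whereas in $X$ each layer costs a new factor $d$.

\head{3.3 Lemma.}{\it Suppose that every branch in the analysis of $f\in K_M$ contains a step of length $a_k$. Then $f=2^{-b_k}\sum_vf_v$, where $(f_v)$ is an $\F_{a_k}$-allowable family in $K_M$. Each coordinate has the same steps in its $f_v$ as in $f$, less one step of length $a_k$.}

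\pf We use induction on the height. If the first step has length $a_k$, there is nothing to prove. Otherwise $f=2^{-b_j}\sum_uf_u$, and by induction $f_u=2^{-b_k}\sum_vf_{u,v}$. The family $(f_{u,v})$ is allowable for $\F_{a_j+a_k}=\F_{a_k}[\F_{a_j}]$. Regroup it accordingly. $\Box$

\medskip

Fix $q\ge1$, and an integer $M$ with $q(1+d)^{-M}\le1/2$. A {\it window} is an $M$-element subset of $\{3,4,\dots\}$.

\head{3.4 Lemma.}{\it Let $A_1<\dots<A_q$ be windows and let $R>\max A_q$. Let $\mathcal G$ consist of the sets $\Gamma\subset\{3,\dots,R-1\}$ which meet every $A_j$. Suppose that $x$ is supported far enough out, depending only on $R$, and that $2^{-s}[x]_s\ge c>0$ for $0\le s<2^R$. Then there are an integer $\sigma\in(-2^R,2^{R+1})$ and disjoint sets $E_\Gamma\subset\supp x$ such that}
\begin{equation}\label{digits}
\sum_{\Gamma\in\mathcal G,\ \sigma+a_\Gamma\ge0}2^{-\sigma-b_\Gamma}[E_\Gamma x]_{\sigma+a_\Gamma+1}\ge\frac c{12}.
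\end{equation}

\pf Call $f\in K_M$ {\it long} if each of its nonzero coordinates equals $2^{-p}$ with $p$ divisible by $2^R$. For $0\le t<2^{R+1}$, let $w(t)$ be the supremum of $2^{-t}\sum_vf_v(x)$ over the $\F_{t+1}$-allowable families of long functionals. Put $w(t)=0$ for all other $t$.

Let $s<2^R$. Take an $\F_s$-allowable family in $K_M$, supported in $\supp x$, whose sum attains $[x]_s$. Each nonzero coordinate equals $2^{-p}$, where $p$ is the sum of the $b_k$ over the steps of its branch. The residue of $p$ modulo $2^R$ is $b_\Gamma$ for a unique $\Gamma\subset\{3,\dots,R-1\}$. By repeatedly merging two equal powers of $2$, we find a subcollection of these steps whose $b_k$ add up to $b_\Gamma$. It has at least $\#\Gamma$ members, so its total length is at most $a_\Gamma$.

Classify the coordinates by the multiset of lengths in this subcollection. The number of classes is bounded in terms of $R$. By repeated use of Lemma 3.3, the restriction of our sum to one class is $2^{-b_\Gamma}$ times the sum of an $\F_{s+a_\Gamma}$-allowable family of long functionals. Since $x$ is supported far out, the union of these families for a fixed $\Gamma$ is $\F_{s+a_\Gamma+1}$-allowable. Hence
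$$c\le2^{-s}[x]_s\le\sum_\Gamma d^{\,\#\Gamma}w(s+a_\Gamma).$$
Summing over $s$ gives $c2^R\le\sum_\Gamma d^{\,\#\Gamma}\sum_tw(t)$. The sets which miss a given window carry the proportion $(1+d)^{-M}$ of $\sum_\Gamma d^{\,\#\Gamma}$. So $\mathcal G$ carries at least half of it, and
$$\sum_{-2^R<\sigma<2^{R+1}}\ \sum_{\Gamma\in\mathcal G}d^{\,\#\Gamma}w(\sigma+a_\Gamma)\ge c2^{R-1}.$$
For some $\sigma$ the inner sum exceeds $c/6$. Thus there are functionals $h_\Gamma$, for $\Gamma\in\mathcal G$ with $\sigma+a_\Gamma\ge0$, such that $\sum_\Gamma h_\Gamma(x)\ge c/6$. Here $h_\Gamma$ is $2^{-\sigma-b_\Gamma}$ times the sum of an $\F_{\sigma+a_\Gamma+1}$-allowable family of long functionals.

The numbers $b_\Gamma$ are distinct modulo $2^R$. So at each coordinate the nonzero values of the $h_\Gamma$ are distinct powers of $2$. It follows that $\sum_\Gamma h_\Gamma\le2\max_\Gamma h_\Gamma$ coordinatewise. Let $E_\Gamma$ be the set of points of $\supp x$ where $h_\Gamma$ is nonzero and attains the maximum. Then (\ref{digits}) holds. $\Box$

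\head{Proof of Theorem 3.2.}Suppose that the Theorem is false. By the usual perturbation argument, there is an isomorphism $U$ from a block subspace $Y$ of $X$ into $X_M$ which maps the block basis of $Y$ to a block sequence. All trees below consist of vectors of $Y$. We take them so far out that also $\min\supp Uz_t\ge4L_t^2$. Then the images of the vectors $\bar z_t$ with $|t|=j$ are $\F_j$-admissible.

Consider an $(m,\eps)$-tree with $\|z_t\|_{(L_t)}\le C$ for all $t$, and suppose that $m\ge S+2$. For $|t|=s+1\le S+1$, Proposition 1.4(a) gives $\|\bar z_t\|\le2Cd\,2^{s+1-m}$, up to an error which tends to $0$ with $\eps$. By Lemma 1.3(b), for small $\eps$,
\begin{equation}\label{layer}
\|2^m\bar z\|_{(S)}\le5dC .
\end{equation}
We always take $\eps$ this small.

\medskip

{\it Claim 1: There are $c,C>0$ such that, for every $S$, there are $z\in Y$ arbitrarily far out with $\|z\|_{(S)}\le C$ and $2^{-s}[Uz]_s\ge c$ for all $s\le S$.}

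\medskip

Let $m=S+2$ and $N=a_k\ge m$. Build an $(m,\eps)$-tree, taking $z_t$ from Lemma 2.2 with parameter $\max(L_t,N)$. Let $z=2^m\bar z$. The upper estimate is (\ref{layer}). For $|t|=s\le S$, (\ref{basic}) gives
$$\|\bar z_t\|\ge\theta_N\min_\omega|z_\omega|_{N-m+s}\ge\frac{\theta_1d}4\,2^{s-m}.$$
Since $[Uz]_s\ge2^m\sum_{|t|=s}\mu(t)\|U\bar z_t\|$, Claim 1 follows. The constants $c$ and $C$ do not depend on $q$.

\medskip

Let $A_1<\dots<A_j$ be windows, where $0\le j\le q$. A {\it transversal} $\Delta$ consists of one point from each window; for $j=0$ it is empty. An integer $\tau$ is {\it permitted} if $\tau+a_\Delta\ge1$ for every transversal $\Delta$. For such $\tau$ put
$$\Lambda_j(x,\tau)=\sup\sum_\Delta2^{-\tau-b_\Delta}[E_\Delta x]_{\tau+a_\Delta},$$
where the supremum is over disjoint sets $E_\Delta$. We shall use the following consequence of (\ref{basic}). If $s\ge0$, and $E$ is a union of at most $\min\supp x$ disjoint sets $E_i$, then for any finite sets $\Gamma_i\subset\{3,4,\dots\}$,
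\begin{equation}\label{merge}
\sum_i2^{-b_{\Gamma_i}}[E_ix]_{s+a_{\Gamma_i}}\le\sum_i[E_ix]_s\le[Ex]_{s+1}.
\end{equation}

{\it Claim 2: For all windows $A_1<\dots<A_j$, all permitted $\tau$ and all $S$, there are $v\in Y$ arbitrarily far out such that}
$$\|v\|_{(S)}\le C(5d)^{q-j},\qquad \Lambda_j(Uv,\tau)\ge\frac c{768}\,2^{-(q-j)}.$$

We use downward induction on $j$. Let $j=q$ and fix $R>\max A_q$. Only finitely many values of $\sigma$ occur in Lemma 3.4. So there is one $\sigma$ such that, for every $S'$, there are $z\in Y$ arbitrarily far out with $\|z\|_{(S')}\le C$ for which $Uz$ satisfies (\ref{digits}). Choose $k\ge R$ so large that
$$m=\tau+a_k-\sigma-2\ge S+2 .$$
Build an $(m,\eps)$-tree of such vectors with $\|z_t\|_{(L_t)}\le C$, and let $v=2^m\bar z$. Then $\|v\|_{(S)}\le C$ by (\ref{layer}). Let $E_\Gamma$ be the union, over the leaves $\omega$, of the sets given by Lemma 3.4 for $Uz_\omega$. By (\ref{basic}) and (\ref{digits}),
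$$\frac c{12}\le\sum_\Gamma2^{-m-\sigma-b_\Gamma}[E_\Gamma Uv]_{m+\sigma+1+a_\Gamma}=2^6\sum_\Gamma2^{-\tau-b_{\Gamma\cup\{k\}}}[E_\Gamma Uv]_{\tau-1+a_{\Gamma\cup\{k\}}}.$$
Choose a transversal $\Delta$ inside each $\Gamma$, and group the terms according to $\Delta$. By (\ref{merge}) with $s=\tau-1+a_\Delta$, the right side is at most $2^6\Lambda_q(Uv,\tau)$, provided $Uv$ is supported beyond $2^R$. This settles the case $j=q$.

Now let $j<q$ and put $m=S+2$. Choose a window $A_{j+1}$, beyond the given ones, on which $a_k\ge m+1$. Then $\tau'=\tau-1-m$ is permitted for $A_1,\dots,A_{j+1}$. Build an $(m,\eps)$-tree, taking $z_t$ from Claim 2 for these $j+1$ windows, with parameters $\tau'$ and $L_t$. Let $v=2^m\bar z$. The upper estimate follows from (\ref{layer}). Taking unions of sets over the leaves and using (\ref{basic}), we get
$$\Lambda_{j+1}(Uv,\tau-1)\ge\min_\omega\Lambda_{j+1}(Uz_\omega,\tau').$$
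Now group the $M$ terms of $\Lambda_{j+1}(Uv,\tau-1)$ which belong to each transversal of $A_1,\dots,A_j$. If $Uv$ is supported beyond $M$, then (\ref{merge}) gives
$$\Lambda_{j+1}(Uv,\tau-1)\le2\Lambda_j(Uv,\tau).$$
This proves Claim 2.

\medskip

Finally take $j=0$, $\tau=1$ and $S=0$. We obtain $v\in Y$ with
$$\frac c{768}\,2^{-q}\le\frac12[Uv]_1\le\frac{\|U\|\,\|v\|}{2\theta_1}\le\frac{C\|U\|}{2\theta_1}\Big(\frac5{16}\Big)^q .$$
This is impossible for large $q$. The proofs of Theorem 3.2 and of Theorem C are complete. $\Box$

\sect{References}

{\small\parindent=0pt\parskip=3pt

[1] D. Alspach and S.A. Argyros, Complexity of weakly null sequences, {\it Dissertationes Math.} 321 (1992), 1--44.

[2] G. Androulakis and E. Odell, Distorting mixed Tsirelson spaces, {\it Israel J. Math.} 109 (1999), 125--149.

[3] S.A. Argyros and I. Deliyanni, Examples of asymptotic $\ell_1$ Banach spaces, {\it Trans. Amer. Math. Soc.} 349 (1997), 973--995.

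[4] S.A. Argyros, I. Deliyanni, D.N. Kutzarova and A. Manoussakis, Modified mixed Tsirelson spaces, {\it J. Funct. Anal.} 159 (1998), 43--109. Numbering as in arXiv:math/9704215.

[5] S.F. Bellenot, Tsirelson superspaces and $\ell_p$, {\it J. Funct. Anal.} 69 (1986), 207--228.

[6] P.G. Casazza and E. Odell, Tsirelson's space and minimal subspaces, {\it Texas Functional Analysis Seminar 1982--83}, Longhorn Notes, 61--72.

[7] H.V. Chu and Th. Schlumprecht, Higher order Tsirelson spaces and their modified versions are isomorphic, arXiv:2401.16491.

[8] D. Kutzarova, A. Manoussakis and A. Pelczar-Barwacz, Isomorphisms and strictly singular operators in mixed Tsirelson spaces, arXiv:1107.2810.

[9] D.H. Leung and W.-K. Tang, More mixed Tsirelson spaces that are not isomorphic to their modified versions, arXiv:math/0601542.

[10] J. Lindenstrauss and L. Tzafriri, {\it Classical Banach Spaces II}, Springer, 1979.

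[11] A. Manoussakis, A note on certain equivalent norms on Tsirelson's space, {\it Glasgow Math. J.} 46 (2004), 379--390.

[12] A. Manoussakis and A.M. Pelczar, Quasiminimality in mixed Tsirelson spaces, arXiv:0812.4711.

[13] E. Odell and N. Tomczak-Jaegermann, On certain equivalent norms on Tsirelson's space, {\it Illinois J. Math.} 44 (2000), 51--71.

}

\end{document}
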